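\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Ising Ferromagnets, Lee--Yang Zeros\\ and the Riemann Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the inverse problem for the Lee--Yang theorem. Every sequence that obeys a Riemann--von Mangoldt law and Littlewood's gap bound is shown to be, after deletion of finitely many terms, the exact sequence of positive zeros of a limit of partition functions of Ising ferromagnets with pair interaction. This applies unconditionally to the ordinates of the zeros of the zeta function. It follows that the Riemann hypothesis holds if and only if Riemann's $\Xi$ function is such a limit times a polynomial with real zeros. Up to this polynomial, the spin system conjectured by Kac, Newman and Ruelle therefore exists as soon as the hypothesis holds.

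\medskip\noindent
{\bf Key words:} Lee--Yang theorem, Riemann $\Xi$ function, Griffiths--Simon class, inverse problems
\end{abstract}
\tableofcontents

\section{Introduction}

The entire function
\[
\Xi(y)=\xi(\tfrac12+iy)=\int_{\mathbb R}\Phi(u)e^{iyu}du,\qquad
\Phi(u)=\sum_{n\ge1}\big(4\pi^2n^4e^{9u/2}-6\pi n^2e^{5u/2}\big)e^{-\pi n^2e^{2u}},
\]
is the Fourier transform of a positive even density, and the Riemann hypothesis (RH) says that its zeros are real.

In statistical mechanics the same two properties are met in the partition function
\begin{equation}\label{Z}
Z(y)=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\sum_{j<k}J_{jk}\sigma_j\sigma_k+iy\sum_j\lambda_j\sigma_j\Big),
\qquad J_{jk},\lambda_j\ge0,
\end{equation}
of a ferromagnet in an imaginary field, whose zeros are real by the theorem of Lee and Yang \cite{LY}. We call a locally uniform limit of functions $Z/Z(0)$ an {\em Ising function}. The underlying measures are usually named after Griffiths and Simon \cite{SG}. Starting from work of P\'olya, Kac \cite{Ka}, and later Newman \cite{Ne} and Ruelle \cite{Ru1}, raised the question whether a ferromagnet stands behind the zeta function. In its sharpest form it asks whether $\Xi/\Xi(0)$ is an Ising function.

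The main evidence so far is Newman's theorem \cite{Ne} that $\Phi$ has the convexity property associated with the GHS inequality (see \cite{NW} for a survey of the Lee--Yang approach). Knauf's chain \cite{Kn} has the partition function $\zeta(s-1)/\zeta(s)$. Degli Esposti, Isola and Knauf \cite{DIK} embed it in a family of ferromagnetic chains and recall the conjecture. In these models, however, $s$ is the inverse temperature and the interaction is of many-body type, so that the Lee--Yang theorem does not apply. General Lee--Yang polynomials were studied by Ruelle \cite{Ru2}, and Alon, Cohen and Vinzant \cite{ACV} proved a converse theorem for them, but such polynomials need not come from a ferromagnet.

Machine-checked proofs of RH were announced late in 2026 (see \cite{To} for an account). They do not construct a spin system, and we do not use them. Reality of the zeros is far from sufficient for the existence of one: $1-y^2$ is not an Ising function.

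In this article we show that there is a finite set $F$ of indices such that
\[
\prod_{n\notin F}\Big(1-\frac{y^2}{\gamma_n^2}\Big)\quad\mbox{is an Ising function,}
\]
where $\gamma_1\le\gamma_2\le\dots$ are the positive ordinates of the zeros of $\zeta$. So RH is {\em equivalent} to the statement that $\Xi$ is an Ising function times a polynomial with real zeros. We do not prove that this polynomial can be taken constant, and in that form the question remains open.

The difficulty is the following. A free spin of weight $\pi/2z$ produces the zeros $z,3z,5z,\dots$. Near height $y$ only a fraction $O(1/\log y)$ of the zeros can therefore be placed by choosing weights. The others are overtones of heavier spins, and each has to be moved to an exact position by nonnegative couplings.

The article proceeds as follows. {\em Section} \ref{s2} expresses the zeros through the phase of a distinguished spin and introduces the building blocks.

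{\em Section} \ref{s3} contains the main device (Proposition \ref{program}). It is a ferromagnet in which very many overtones can be moved independently, with the help of auxiliary spins of negligible total weight.

In {\em Section} \ref{s4} a sequence of these devices is joined into one system, and a fixed point argument shows that its zeros can be prescribed (Proposition \ref{engine}).

In {\em Section} \ref{s5} a given sequence is divided among infinitely many such systems. This proves the inverse theorem (Theorem \ref{main}), which is applied to the zeta function in the last section (Corollary \ref{rh}).

\section{Ising functions and their phases}\label{s2}

The class $\I$ of Ising functions is closed under products, dilations and locally uniform limits. By Hurwitz's theorem its members have only real zeros. The letters $C,c$ and all implied constants are absolute, unless they refer to the hypotheses of Theorem \ref{main}.

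\subsection{Wires and rooted systems}

A {\em wire} of length $l$ and continuous rate $\kappa:[0,l]\to[0,\infty)$ is the limit $n\to\infty$ of a chain of $n$ spins of weight $l/n$, in which a disagreement at position $s$ costs the factor $\kappa(s)l/n$. Its transfer matrix solves
$\partial_sT=T\left(\begin{smallmatrix}iy&\kappa\\ \kappa&-iy\end{smallmatrix}\right)$.
From now on a ferromagnet may contain finitely many wires. Its normalized partition function lies in $\I$ and is bounded by $e^{W|y|}$, where the {\em total weight} $W$ includes the lengths of the wires.

Distinguish one spin, the {\em root}, and let $E(y)$ be the partition function with the root fixed to $+1$. Then $Z(y)=E(y)+E(-y)$. If $E$ has no real zeros, its {\em phase} $\varphi$ is the continuous argument of $E$ on the real line with $\varphi(0)=0$, so that $Z=2|E|\cos\varphi$. Phases add when systems are glued at the root. This description is familiar for chains \cite{DMY} and trees \cite{CHJR}.

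\begin{lemma}\label{mono}
Either $\varphi$ is constant or $\varphi'>0$ everywhere.
\end{lemma}
\begin{proof}
The Lee--Yang theorem states that the partition function does not vanish if all fields have positive real part. Let $\Im y<0$, add a small positive field at every spin, and let $E_\pm$ be the partition functions with the root fixed. Then $E_+\ne0$, and $e^hE_++e^{-h}E_-\neq0$ for $\Re h\ge0$. So $|E_-|<|E_+|$. In the limit $|E(-y)/E(y)|\le1$ below the real axis, while on the axis this ratio is $e^{-2i\varphi}$. The claim follows from Hopf's lemma.
\end{proof}

\begin{lemma}\label{limit}
Let $0<\gamma_1<\gamma_2<\dots$ with $\sum\gamma_m^{-2}<\infty$. Suppose that for infinitely many $n$ there is a rooted ferromagnet of total weight $o(\gamma_n)$ whose phase satisfies $\varphi(\gamma_m)=(m-\frac12)\pi$ for $m\le n$. Then $\prod_m(1-y^2/\gamma_m^2)\in\I$.
\end{lemma}
\begin{proof}
By Lemma \ref{mono} the zeros of $Z$ in $(0,\gamma_n]$ are $\gamma_1,\dots,\gamma_n$, and they are simple. By Jensen's formula there are $O(Wy)$ zeros in $(0,y]$. So the remaining zeros $z$ satisfy $\sum z^{-2}=O(W/\gamma_n)\to0$. Now use Hadamard's factorization of the even function $Z$.
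\end{proof}

\subsection{Tails, links and satellites}

A {\em tail} is a wire with a free end at $s=0$. Attached to a spin $\sigma$, it contributes a positive factor times $e^{i\sigma\vartheta(y)}$. If $\|\kappa\|=\int\kappa$ is small, expansion in the number of disagreements gives
\begin{equation}\label{tail}
\vartheta(y)=ly-\int_0^l\kappa(s)\sin(2sy)\,ds+O(\|\kappa\|^2),\qquad \vartheta'=l\,(1+O(\|\kappa\|)).
\end{equation}
For $0\le d\ll z$ the {\em $(z,d)$-tail} has length $\lambda=\pi/2z$ and rate $2d\sin(2zs)\ge0$. Here
\begin{equation}\label{ztail}
\vartheta(y)=\lambda y-d\,\frac{z\sin(2\lambda y)}{z^2-y^2}+O(d^2/z^2).
\end{equation}
So $\vartheta$ meets $\frac\pi2+\pi\Z$ at $z+d,3z,5z,\dots$, up to errors $O(d^2/z)$. Only the first of these points has been moved.

A {\em link} is a wire of constant rate $M$ and length $q/M$, where $q$ is large and $M\le e^q$. Its transfer matrix has the first row
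\[
\alpha=\cosh qk+\frac{iy}{M}\,\frac{\sinh qk}{k},\qquad \beta=\frac{\sinh qk}{k},\qquad k=\sqrt{1-y^2/M^2}.
\]
We have $|\alpha|^2-\beta^2=1$ and $\arg\alpha=qy/M+O(q)$, and $\beta>0$ for $0\le y\le M$. Duhamel's formula gives $|\alpha'|+|\beta'|\le Cq^3|\alpha|/M$. Moreover
\begin{equation}\label{link}
\begin{array}{ll}
\beta/\alpha=1+O(M^{-1/2}),\quad \arg\alpha=O(M^{-1/2})&(0\le y\le\sqrt M),\\[1mm]
1-|\beta/\alpha|\ge c/q^2&(y\ge M),\\[1mm]
|\beta/\alpha|\le 2M/y,\quad\arg\alpha=qy/M+O(qM/y)&(y\ge2M).
\end{array}
\end{equation}
Thus a link is practically absent at low heights and rigid at great heights.

A {\em satellite} is a spin joined to the root by a link, and possibly by an ordinary bond as well. It carries either a weight $\lambda$, in which case $\vartheta=\lambda y$, or a tail of length $\lambda$. In a field $f$ with $\Re f\ge0$, which includes the bond, its two states have weights proportional to $\alpha e^{f+i\vartheta}$ and $\beta e^{-f-i\vartheta}$. We set
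\[
A=\frac\beta\alpha e^{-2f-2i\vartheta},\quad m=\frac{1-A}{1+A},\quad X=\frac{|1+A|}{\lambda},\quad
\varphi=\arg\alpha+\vartheta+\Im f+\arg(1+A).
\]
Here $m$ is the magnetization and $\varphi$ the phase. As $|A|<1$, we have $\Re m=(1-|A|^2)/(\lambda X)^2>0$ and $\max(1,|m|)\le2/\lambda X$. Differentiation gives
\begin{equation}\label{slope}
\varphi'=\vartheta'\Re m+\Im(mf')+O\big(q^3/M\lambda X\big).
\end{equation}
If $f+i\vartheta$ is changed by $\Delta$ with $|\Delta|\le\lambda X/10$, then $X$ changes by a bounded factor, and
\begin{equation}\label{pert}
\varphi\mbox{ changes by }O\big(|\Delta|/\lambda X\big),\qquad m\mbox{ changes by }O\big(|\Delta|/(\lambda X)^2\big).
\end{equation}
A {\em resonance} is a point $y\in(0,M]$ where $\theta:=\vartheta+\frac12\arg\alpha$ lies in $\frac\pi2+\pi\Z$. A bond $\lambda v\le1$ is said to have {\em width} $v$. For $y\le\sqrt M$ and $\lambda v\gg M^{-1/2}$ it gives
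\begin{equation}\label{width}
X\asymp v+\dist(y,\mbox{resonances}),\qquad\lambda\Re m\asymp v/X^2.
\end{equation}

Many parameters will be random, and we use Chernoff's bound in martingale form. Let $S$ be a sum of successively revealed variables with values in $[0,1]$, and $\bar S$ the sum of their conditional expectations. Since $\exp(sS-(e^s-1)\bar S)$ has mean at most $1$ for real $s$,
\begin{equation}\label{chernoff}
\mathbb P\big(|S-\bar S|>s\bar S+T/s\big)\le2e^{-T}\qquad(0<s\le1).
\end{equation}

\section{A ferromagnet with movable resonances}\label{s3}

\subsection{Construction of a batch}

Let $a$ be large and $a'\in\{4a,a^2\}$. We use the scales
\[
q=a^{10^{-7}},\quad Q=q^{10},\quad D=Q^{100},\quad L=Q^{200},\quad t=4^{\lfloor\sqrt q\rfloor},\quad M=t^{10}.
\]
Thus $L=a^{1/5000}$, while $t$ exceeds any fixed power of $a$ and $\log M=o(q)$. Logarithms will simply be bounded by $q$. A {\em batch} consists of a root and the following satellites.

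\medskip\noindent
{\bf Resonators.} Resonator $j$ has weight $\lambda_j=\pi/2z_j$, a link of rate $M$, and no bond. The $z_j\in[a,a')$ are drawn successively. The conditional density of each is comparable to the uniform density on an interval of length at least $1$. The sum $r$ of these densities, the {\em intensity}, is at most $7$. We put $\ell=\int\pi r(z)\,dz/2z$.

We also draw independent uniform $\tau_j\in[t,2t]$. The odd multiples of $z_j$ below $\tau_j$ are called the {\em active} resonances of $j$; by (\ref{link}) they differ negligibly from true resonances. Let $y_j^*$ be the even multiple of $z_j$ following the last of them. The resonances in $(y_j^*,M]$ are called {\em retired}.

\medskip\noindent
{\bf Auxiliary spins.} An auxiliary spin at the site $x^*$ has a link of rate $M^{10}$, a bond, and a $(z,d)$-tail. Here $z=x^*-d^0$, with independent uniform $d^0\in[L,2L]$. There are two kinds.
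\begin{itemize}
\item At each multiple of $D$ in $[a-3D,M+3D]$ there are $R=\lceil Q^{30}\rceil$ {\em hubs}, of width $v=D/Q^3$ and with $d=d^0$.
\item At each multiple of $h=Q^2$ in $[a-2L,4t]$ there is one {\em equalizer}, of width $v_e=Q^{30}$ and with $d=d^0+d^1$. The shift $d^1$, $|d^1|\le Q^{11}$, will be chosen below.
\end{itemize}

\noindent
{\bf Couplings.} For each active resonance $y_0$ we prescribe a {\em pole}
\begin{equation}\label{pole}
p=x+iw,\qquad |x-y_0|\le Q,\qquad 1/Q\le w\le Q.
\end{equation}
For a retired resonance we always take $p=y_0+iQ$. Let $x_\pm$ be the hub sites to the right and to the left of $y_0$ at a distance in $[D,2D)$. We determine real numbers $s_\pm$ by
\[
F_{y_0}(p)=-i(p-y_0),\qquad\mbox{where}\quad F_{y_0}(y):=\sum_\pm\frac{s_\pm}{v+i(y-x_\pm)}.
\]
With $e_\pm=|x-x_\pm|\asymp D$ the solution is
\[
s_\pm=\frac{(v-w)^2+e_\pm^2}{e_++e_-}\Big(\frac{w\,e_\mp}{v-w}\mp(x-y_0)\Big).
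\]
Since $we_\mp/v\ge cQ^2$, we have $0<s_\pm\le s:=CQ^4D$. We couple the resonator $j$ that owns $y_0$ to each hub $k$ at $x_\pm$ with strength
\[
J_{jk}=\lambda_j\lambda_ks_\pm/R>0,
\]
and write $k\sim j$. Subtracting $F_{y_0}(p)$ gives the identity
\begin{equation}\label{factor}
F_{y_0}(y)+i(y-y_0)=i(y-p)\Big(1-\sum_\pm\frac{s_\pm}{(v+i(y-x_\pm))(v+i(p-x_\pm))}\Big).
\end{equation}
For real $y$ the terms of the last sum are $O(Q^4/(v+|y-x_\pm|))=o(1)$.

\subsection{Typical batches}

For an auxiliary spin, $X_k$, $m_k$ and $\varphi_k$ refer to the field of its bond alone. For a resonator, $\tilde X_j$ and $\tilde m_j$ refer to the constant field $\lambda_jQ$. We write $[u]=\min(1,\max(0,u))$.

\begin{lemma}\label{typical}
With probability at least $1-e^{-q/2}$ the following hold for all $y\ge0$ and all shifts $d^1$.
\begin{enumerate}
\item Every unit interval contains at most $Q$ active resonances.
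\item $\sum_k1/X_k\le1/Q$, the sum being over all auxiliary spins.
\item $\sum_{k\sim j,\ 2z_k\le y}1/X_k\le Q(R/L+1/v)$ for every $j$.
\item Summing over the $j$ with $y_j^*\le y$, we have $\sum1/\tilde X_j\le Q$ and
\[
Q^{-1/2}+\sum\lambda_j\Re\tilde m_j\asymp Q^{-1/2}+\ell\,[y/t-1].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{chernoff}), a sum of terms in $[0,b]$ is comparable to $\bar S$ up to an error $2bq$, except with probability $2e^{-q}$. The quantities $X_k,\tilde X_j,\Re\tilde m_j$ change by bounded factors when $d^1$ varies, when $y$ varies in a unit interval, and when $y$ varies in $[M^{20},\infty)$, where $|A|\le\frac12$. So we need only treat the $e^{o(q)}$ integers $y\le M^{20}$, and it remains to estimate expectations.

(1) The expected number is at most $7\sum_{n\le2t}1/n\le Cq$.

(2), (3) Consider a set of auxiliary spins whose $z_k$ have total density at most $\rho$. For $y\le M^4$ we use (\ref{width}). The points $3z_k,5z_k,\dots$ have density at most $C\rho q$, so they contribute at most $C\rho q^2$ to the expectation. For $y\ge M^4$ we have $\theta_k=\pi y/2z_k+\frac12\arg\alpha+O(L^2/z_k^2)$. The error is negligible against the bond, and $\pi y/2z_k$ has a bounded density modulo $\pi$. Hence $\mathbb E(1/X_k)\le Cq/x_k^*$, and we get the same bound. In (2) we have $\rho\le C/h$, and the first resonances add $O(q/h)$. In (3) we have $\rho\le CR/L$. There the set of hubs depends on $z_j$, but it is contained in the set of hubs within $4D$ of the points where $\pi y/2z+\frac12\arg\alpha\in\frac\pi2+\pi\Z$, for the nearest $z\in M^{-1}\Z$. There are only $e^{o(q)}$ such sets.

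(4) Here $y\ge t/2$, so the conditional law of $\lambda_jy$ modulo $\pi$ is comparable to the uniform one. The Poisson kernel $\Re\tilde m_j$ therefore has conditional mean $\asymp1$, and $1/\lambda_j\tilde X_j$ has conditional mean $O(q)$. Finally $y_j^*=\tau_j+O(a^2)$, and all terms are $O(1/Q)$.
\end{proof}

We call a batch {\em typical} if these estimates hold.

\subsection{The phase of a batch}

For a pole $p=x+iw$ we define a step of height $\pi$, and a version of it whose tail is cut off at the distance $S(x)=D+\sqrt{|x-a|}$:
\[
\psi_p(y)=\frac\pi2+\arctan\frac{y-x}{w},\qquad \Psi_p(y)=\psi_p(y)+\frac{w\,(y-x)}{(y-x)^2+S(x)^2}.
\]
Then
\begin{equation}\label{far}
\Psi_p(y)-\pi\one_{y>x}=\frac{w}{x-y}\cdot\frac{S(x)^2}{(x-y)^2+S(x)^2}+O\Big(\frac{w^3}{|x-y|^3}\Big).
\end{equation}
Let $\varphi_j^r$ be the phase of resonator $j$ in the field $f_j^r=\lambda_j\sum F_{y_0}$, where $y_0$ runs over its retired resonances. The {\em background phase} of the batch $B$ is
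\begin{equation}\label{ThetaB}
\Theta_B(y)=\sum_k\varphi_k(y)\Big|_{d^1=0}+\sum_{j:\,y_j^*\le y}\big(\varphi_j^r(y)-\varphi_j^r(y_j^*)\big).
\end{equation}
It does not depend on the poles (\ref{pole}).

\begin{proposition}\label{program}
For a typical batch
\begin{equation}\label{ThetaBslope}
c\,\ell\,[y/t-1]-CQ^{-1/2}\le\Theta_B'(y)\le C\ell\,[y/t-1]+CQ^{-1/2}.
\end{equation}
The shifts $d^1$ can be chosen as continuous functions of the poles {\rm(\ref{pole})} so that $E$ has no real zeros, and the phase satisfies
\begin{equation}\label{ideal}
\varphi_B(y)=\Theta_B(y)+\sum_{p\ {\rm active}}\Psi_p(y)+O(1/Q)\qquad(y\ge0).
\end{equation}
For $0\le y\le a-L^2$ we have in addition
\begin{equation}\label{low}
|\Theta_B'(y)|\le\frac D{a-y},\qquad |\varphi_B(y)-\Theta_B(y)|\le\frac{L^3}{\sqrt{a-y}}.
\end{equation}
\end{proposition}
\begin{proof}
{\em 1. The field of the hubs.} Put $f_j=\sum_kJ_{jk}m_k$, so that $\Re f_j\ge0$. For $y\le2z_k$ we have $m_k=\coth(\lambda_kv+i(\vartheta_k-\frac\pi2))$, apart from the negligible link. By (\ref{tail}) and (\ref{ztail}),
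\[
\lambda_km_k=\frac1{v+i(y-x_k^*)}+O(L^2/z_k).
\]
For $y\ge2z_k$ we use Lemma \ref{typical}(3). This gives
\begin{equation}\label{field}
\frac{f_j}{\lambda_j}=\sum_{y_0}F_{y_0}+O\Big(\frac{sL^2q}{a}+\frac{sQ}{L}+\frac{sQ}{Rv}\Big)=\sum_{y_0}F_{y_0}+O(Q^{-20}),
\end{equation}
summed over all resonances of $j$. Those not nearest to $y$ contribute $O(sq/a)$, which is absorbed in the error. From now on $X_j,m_j,\varphi_j$ refer to the field $f_j$.

\smallskip\noindent
{\em 2. Active resonators.} Let $\chi_{y_0}(y)=\frac\pi2+\arg(F_{y_0}(y)+i(y-y_0))\in(0,\pi)$. Then
\begin{equation}\label{chi}
\chi_{y_0}(y)=\pi\one_{y>y_0}+O\big(s/(y-y_0)^2\big)\qquad(|y-y_0|\ge10D).
\end{equation}
Let $y\le y_j^*$, and let $y_0=(2n-1)z_j$ be the nearest active resonance. By (\ref{link}) and (\ref{field}),
\[
\varphi_j=(n-\tfrac12)\pi+\arg\sinh Y+O(M^{-1/2}),\qquad Y=\lambda_j\big(F_{y_0}+i(y-y_0)+O(Q^{-20})\big).
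\]
Now $\arg(\sinh Y/Y)=O(|\Re Y\,\Im Y|)=O(\lambda_jQ^{-20})$. With (\ref{factor}) and (\ref{chi}) we obtain
\begin{equation}\label{active}
X_j\asymp|y-p|,\qquad\varphi_j=\sum_{y_0\ {\rm active\ for}\ j}\chi_{y_0}+O(Q^{-20}/X_j).
\end{equation}

\smallskip\noindent
{\em 3. Retired resonators.} Let $y\ge y_j^*$. We claim that
\[
|f_j^r/\lambda_j-Q|\le CQ^7\tilde X_j/D,\qquad |(f_j^r)'|\le C\lambda_jQ^{10}/D.
\]
Within $D/2$ of a retired resonance $y_0$, the first bound follows from $F_{y_0}(p)=Q$, $|F_{y_0}'|\le Cs/D^2$ and $|y-p|\le C\tilde X_j$. Elsewhere $\tilde X_j\ge cD$, by the second line of (\ref{link}) if $y\ge M-D$, while $|f_j^r|\le C\lambda_js/v$. The second bound follows from $|F'_{y_0}|\le Cs/v^2$.

By (\ref{pert}) and (\ref{field}) we get $X_j\asymp\tilde X_j$, and the formula for $\varphi_j$ in (\ref{active}) holds with the additional term $\varphi_j^r(y)-\varphi_j^r(y_j^*)$. By (\ref{slope}),
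\[
(\varphi_j^r)'=\lambda_j\Re\tilde m_j+O\big(Q^{10}/D\tilde X_j\big).
\]
The auxiliary spins have total slope $O(1/Q)$ by Lemma \ref{typical}(2). So (\ref{ThetaBslope}) follows from Lemma \ref{typical}(4). Parts (1) and (4) of that lemma also give $\sum_j1/X_j\le CQ^3$ for all $y$.

\smallskip\noindent
{\em 4. Loops.} Summing over the spin of hub $k$ gives its own partition function times $\cosh H_k+m_k\sinh H_k$, where $H_k=\sum_jJ_{jk}\sigma_j$. Write this factor as $e^{m_kH_k}(1+\varrho_k(H_k))$. The Taylor series of $\varrho_k$ starts in degree two and is majorized by that of $\exp(2\max(1,|m_k|)H)$. The factors $e^{m_kH_k}$ produce exactly the fields $f_j$. Hence $E$ is the product of the partition functions of all satellites, times
\[
\Big\langle\prod_k\big(1+\varrho_k(H_k)\big)\Big\rangle,
\]
where $\langle\cdot\rangle$ is the complex product measure with $\langle\sigma_j\rangle=m_j$. We have $|\langle\prod\sigma_j^{n_j}\rangle|\le\prod(2/\lambda_jX_j)^{n_j}$. So this average differs from $1$ by at most $\prod_k(e^{2b_k}-2b_k)-1$, where
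\[
b_k=\frac{4s}{RX_k}\sum_{j\sim k}\frac1{X_j}\le\frac{CsQ^3}{Rv}\le CQ^{-20},\qquad
\sum_kb_k\le\frac{Cs}{v}\sum_j\frac1{X_j}\le CQ^{10}.
\]
The last bound uses Lemma \ref{typical}(3). The average is therefore $1+O(Q^{-10})$ for all $y\ge0$. Thus $E\ne0$, and
\begin{equation}\label{tree}
\varphi_B=\Theta_B+\sum_{y_0\ {\rm active}}\chi_{y_0}+\sum_{\rm equalizers}\Delta\varphi_k+O(Q^{-10}),
\end{equation}
where $\Delta$ denotes the change caused by the shift $d^1$.

\smallskip\noindent
{\em 5. The recoil of the hubs.} Let $g=\sum(\chi_{y_0}-\Psi_p)$, summed over the active resonances. The difference $\chi_{y_0}-\psi_p$ is the argument of the last factor in (\ref{factor}). With Lemma \ref{typical}(1) this gives
\[
|g|\le Q^9,\qquad|g'|\le Q^{12}/D.
\]
Outside $[a-L,3t]$ we have $|g|\le Q^{-2}$ by (\ref{far}) and (\ref{chi}). Let $\hat g$ be $g$ times the piecewise linear cutoff that equals $1$ on $[a-L,3t]$ and vanishes outside $[a-2L,4t]$. We give the equalizer at $x^*$ the shift $d^1=h\hat g(x^*)/\pi$.

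Let $\Delta\psi_k$ be the resulting change of $\psi_{z+d+iv_e}$. We claim that
\begin{equation}\label{equal}
|\Delta\varphi_k-\Delta\psi_k|\le\frac{CL^2}{\sqrt a\,X_k}.
\end{equation}
For $|y-z|\le\sqrt z$, the computation of Step 2 gives $\varphi_k=\psi_{z+d+iv_e}+O(L^2/zX_k)$. For all other $y$ the bound holds for $\Delta\psi_k=O(Lv_e/(y-z)^2)$ by itself, and for $\Delta\varphi_k$ we argue as follows. For $y\le M$ we have $\partial\varphi_k/\partial\vartheta=\Re m_k\le Cv_e/\lambda X_k^2$. By (\ref{ztail}), $\Delta\vartheta=O(L/z)$ for $y\le2z$. For $y\ge2z$ we have $|\sin2\lambda y|\le C\lambda X_k$, so that $\Delta\vartheta=O((LX_k+L^2)/z^2)$. For $y\ge M$ we have $\Delta\vartheta=O(L^2/z^2)$, and (\ref{pert}) applies. This proves (\ref{equal}).

By Taylor's formula
\[
\sum_k\Delta\psi_k=-\frac h\pi\sum_{x^*}\frac{v_e\,\hat g(x^*)}{(y-x^*)^2+v_e^2}+O\Big(\frac{hQ^{18}}{v_e}\Big).
\]
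The Riemann sum equals the Poisson integral of $\hat g$ up to $O(hQ^9/v_e)$, and that integral equals $\hat g(y)+O(v_eqQ^{12}/D)$. Inserting this in (\ref{tree}) proves (\ref{ideal}).

\smallskip\noindent
{\em 6. Low heights.} For $y\le a-L^2$ we have $X_k\asymp x_k^*-y$. By (\ref{slope}) and (\ref{width}), $|\Theta_B'|\le C(Rv/D+v_e/h)/(a-y)$. Further $|f_j|\le C\lambda_jsq/(a-y)$ and $X_j\asymp z_j-y$. So $\sum_j|\varphi_j|$ and $\sum_kb_k$ are both $O(sQq^2/(a-y))$. By (\ref{equal}) the equalizers contribute $O(L^2/\sqrt a+L/(a-y))$. This proves (\ref{low}).
\end{proof}

\section{A system with prescribed zeros}\label{s4}

\subsection{The background phase}

A batch can move its resonances only up to a finite height. After that it contributes to the background phase, and so produces zeros which must be controlled by a heavier batch.

Let $\eps_0$ be a small absolute constant, and let $K$ be large in terms of $\eps_0$. For a large integer $\nu$ put
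\[
a=4^\nu,\qquad\omega_0=\nu^{-10},\qquad l_0=a^{-0.9},\qquad V=a^{0.01}.
\]
{\em System $\nu$} consists of the following parts, glued at one root of weight $1/a$.
\begin{itemize}
\item Typical batches $b=1,2,\dots$, with parameters $a_1=a$, $a_1'=4a$, $a_{b+1}=\sqrt{t_b}$, $a_{b+1}'=t_b$ and $\ell_b\asymp K^{b-1}$. We put $t_0=a$. The links of the remaining parts use $q=q_1$.
\item The {\em ramp}: $\lceil\omega_0a\rceil$ satellites of weight $\pi/2z$, with independent uniform $z\in[a,4a]$, bonds of width $V$ and links of rate $a^{100}$.
\item The {\em starter}: a tail of length $l_0$ and rate $a^{-0.3}/l_0$, attached to the root.
\item $\lceil a^{0.05}\rceil$ {\em seeds}: satellites with links of rate $2a$ and weights specified below.
\end{itemize}
The starter and the seeds will control the zeros below $a$.

The resonances of the ramp have expected density $\asymp\omega_0$ above $a$. Arguing as in Lemma \ref{typical}, with (\ref{width}) for $y\le a^{50}$ and with equidistribution beyond, we find that with probability at least $1-e^{-q/2}$ the slope of the ramp is everywhere comparable to $\omega_0V/(V+(a-y)_+)$. We assume this.

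The {\em background phase} $\Theta$ is the sum of $y/a$, the phases of starter and ramp, all $\Theta_b$, and one term for each seed. For $y\le3a/2$ this term is $\frac12\arg\alpha$. Let
\[
\omega(y)=l_0+\frac{\omega_0V}{V+(a-y)_+}+\sum_{b\ge1}K^{b-1}[y/t_b-1],\qquad\eps(y)=\min\big(\eps_0,\sqrt{\omega(y)}\big).
\]
By (\ref{ThetaBslope}) and (\ref{low}),
\begin{equation}\label{omega}
\Theta'\asymp\omega,\qquad\mbox{and}\qquad\Theta'=l_0(1+o(1))\quad\mbox{on }[0,a-a^{0.94}].
\end{equation}
Define the {\em crossings} $y_k$ by $\Theta(y_k)=(k-\frac12)\pi$, and put $\eps_k=\eps(y_k)$. We assign one seed to each of the last $\lceil a^{0.05}\rceil$ crossings below $a$. These fill an interval of length $\asymp a^{0.95}$. The $O(a^{0.1})$ earlier crossings are assigned to the starter.

The seed of $y_k$ gets the weight $\lambda^0$ for which $y_k$ is its first resonance. On $[0,3a/2]$ we have $\arg\alpha=\arcsin(y/2a)$ and $|\beta/\alpha|=1$ up to errors $O(e^{-q})$, and the same holds for derivatives. So $\lambda^0a=5\pi/12+o(1)$. On $[3a/2,2a]$ we get $1.9\le\theta\le3.5$, so there is no second resonance. With (\ref{link}) it follows that
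\begin{equation}\label{seedX}
|1+A|\ge c/q^2\qquad(y\ge3a/2).
\end{equation}
Beyond $3a/2$ we continue the term of the seed in $\Theta$ by the increment of its phase. By (\ref{slope}) the seeds have total slope $O(q^5a^{-0.95})$ there. So (\ref{omega}) holds for all $y\ge0$.

\subsection{Admissible sets}

To each crossing we attach intervals, called {\em rigid slots}. A crossing of the starter has the single slot $\{|\Theta-(k-\frac12)\pi|\le a^{-0.47}\}$. Every other crossing has the two slots forming the set
\[
\{\eps_k\le|\Theta-(k-\tfrac12)\pi|\le2\eps_k\}.
\]
A crossing $y_k\ge a$ has the third slot $\{0\le\Theta-k\pi\le\eps_k\}$ as well.

\begin{definition}
A set $\Lambda$ is {\em admissible} if it consists of one {\em rigid point} in each rigid slot and of further {\em sharp points} in $[a,\infty)$, and if the following hold.
\begin{enumerate}
\item Any two points $\gamma<\gamma'$ of $\Lambda$ satisfy $\gamma'-\gamma\ge1/\log\gamma'$.
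\item The active resonances can be distributed so that each is used once, each sharp point receives one, and each crossing in $[t_{b-1},t_b)$ receives two from batch $b$. A resonance of batch $b$ must lie within $Q_b/2$ of its receiver.
\end{enumerate}
\end{definition}

\begin{proposition}\label{engine}
If $\Lambda$ is admissible and $\sum_\Lambda\gamma^{-2}<\infty$, then $\prod_{\gamma\in\Lambda}(1-y^2/\gamma^2)\in\I$.
\end{proposition}
\begin{proof}
Write $\Lambda=\{\gamma_1<\gamma_2<\dots\}$, and let $\gamma_n$ be a large rigid point. We keep only the batches with $a_b\le\gamma_n^{10}$. The total weight is then $O(\log\gamma_n)$. By (\ref{low}) the omitted $\Theta_b$ add up to $O(1/a)$ on $[0,\gamma_n]$. By Lemma \ref{limit} it suffices to achieve
\[
G_m:=\varphi(\gamma_m)-(m-\tfrac12)\pi=0\qquad(m\le n).
\]

\noindent
{\em 1. Parameters.} We give each point $\gamma_m$ a parameter $u_m$, varying in a compact interval. For $m>n$ it stays at the midpoint.

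For the points of the starter, $|u_m|\le a^{-0.46}$. We change the rate of the starter to
\[
\kappa(s)=l_0^{-1}\Big(a^{-0.3}-4(1-s/l_0)\sum_mu_m\sin2\gamma_ms\Big)>0.
\]

For the points $\gamma<\gamma'$ in the two slots around any other crossing $y_k$, we take $u\in[\eps_k/2,3\eps_k]$ and $u'\in[\pi-3\eps_k,\pi-\eps_k/2]$. They determine a pole $p_k=x+iw$ by $\psi_{p_k}(\gamma)=u$ and $\psi_{p_k}(\gamma')=u'$. Here
\[
\gamma<x<\gamma',\qquad w=\frac{\gamma'-\gamma}{\cot u-\cot u'}\asymp\frac{\eps_k^2}{\omega(y_k)}.
\]

For the point $\gamma''$ in the third slot we take $u''\in[\pi/4,3\pi/4]$. We define a pole $p_k'$ by $\psi_{p'_k}(\gamma'')=u''$ and
\begin{equation}\label{budget}
\Im p_k+\Im p_k'=C_0\,\eps_k^2\,(y_{k+1}-y_k),
\end{equation}
where $C_0$ is an absolute constant so large that $\Im p_k'\ge\Im p_k$.

For a sharp point $\gamma$ that receives a resonance of batch $b$, we take $|u|\le1/(3q_b)$ and the pole $\gamma-u+i/Q_b$.

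By admissibility, the poles of the sharp points and of the crossings $y_k\ge a$ satisfy (\ref{pole}). We prescribe them in the batches.

If $y_k$ belongs to a seed, then $w\asymp1$ and $|x-y_k|\le Ca^{0.45}$. We change the weight of the seed so that its resonance is $x$, and give it the bond $w\theta'(x)$. The change of weight is $O(a^{-1.55})$, and we subtract it from the weight of the root. For $y\le3a/2$ the phase of the seed, minus $\frac12\arg\alpha$, is
\[
\frac\pi2+\arg\sinh\Big(w\theta'(x)+O(e^{-q})+i\big(\theta(y)-\tfrac\pi2\big)\Big)=\pi\one_{y>x}+O\Big(\frac1{|y-x|}\Big).
\]
At $\gamma$ and $\gamma'$ this equals $\psi_{p_k}+o(\eps_k)$. The change of the root weight costs $O(a^{-0.5})$ in this range. For $y\ge3a/2$ the changes of the terms linear in $y$ cancel. By (\ref{link}) and (\ref{seedX}), seeds and root together then contribute their term in $\Theta$, plus $\pi$ for each seed, plus $O(a^{-0.49})$.

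The resulting ferromagnet depends continuously on the parameters.

\smallskip\noindent
{\em 2. Points of the starter.} With $k(u)=(\sin u/u)^2$, formula (\ref{tail}) shows that the phase of the starter has changed by
\[
\sum_mu_m\big(k(l_0(y-\gamma_m))-k(l_0(y+\gamma_m))\big)+O(a^{-0.6}).
\]
By (\ref{omega}) the points $\pm\gamma_m$ in this sum are more than $3/l_0$ apart. So the change is $O(a^{-0.46})$ everywhere. Since $2\sum_{j\ge1}(3j)^{-2}<0.4$, we obtain from (\ref{low}) and Step 1
\[
|G_m-u_m|\le0.4\,a^{-0.46}+O(a^{-0.47}).
\]

\smallskip\noindent
{\em 3. The other rigid points.} Let $y$ be such a point, $p$ its pole and $\eps=\eps(y)$. We claim that for all values of the parameters
\begin{equation}\label{local}
\Big|\varphi(y)-\Theta(y)-\psi_p(y)-\pi\,\#\{\mbox{other poles left of }y\}\Big|\le\eps/4.
\end{equation}
The errors $O(a^{-0.46})$ found so far are $o(\eps)$, because $\eps\ge a^{-0.45}$. The other rigid poles are at distance at least $c/\omega(y)$ from $y$. For $y\le3a/2$ the tails of the other seeds contribute at most
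\[
C\int_0^a\frac{\omega(x)\,dx}{|x-y|+1/\omega(y)}\le C\omega(y)\log^2a=o(\eps),
\]
since there $\eps^2=\omega\le2\nu^{-10}$. If $y\le a-V$, then $\eps^2\ge\omega_0V/(2(a-y))$, and (\ref{low}) completes the proof of (\ref{local}).

Let $y\ge a-V$, and use (\ref{ideal}). Its errors and the tails of the sharp poles add up to $O(\sum_bq_b^2/Q_b)=o(\eps)$. Also $\Psi_p-\psi_p=o(\eps)$. It remains to sum (\ref{far}) over the other poles $p_k,p_k'$ with $y_k\ge a$.

Those with $|x-y|>y^{0.9}$ give $O(y^{-0.8})$, since $S(x)^2\le Cx$. For the others $\omega(x)\asymp\omega(y)$, and $\eps(x)^2$ is constant up to a relative error $O(y^{-0.05})$. Let $S_0$ be the value $S(y)$ for the batch serving the crossings near $y$ (batch $1$ if $y<a$). Near $t_b$ both batches concerned have $S\asymp\sqrt y$. So in all cases $S(x)^2\le C(S_0^2+|x-y|)$, and $S(x)\asymp S_0$ for $|x-y|\le S_0$. The poles with $|x-y|>S_0$ therefore give $O(\eps^2)$. By (\ref{budget}) the remaining ones give a Riemann sum, which equals $O(\eps^2)$ plus a bounded multiple of
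\[
\eps^2\int_{1/\omega(y)\le|x-y|\le S_0,\ x\ge a}\frac{dx}{x-y}.
\]
This vanishes for $y\ge2a$, and is $O(\eps^2\log a)=o(\eps)$ otherwise. The total error is $O(\eps^2)+o(\eps)$, which proves (\ref{local}) if $\eps_0$ is small.

Now each pole accounts for one point of $\Lambda$, and each crossing for one more. So up to the error in (\ref{local}), $G_m$ takes the values
\[
\Theta(\gamma)-(k-\tfrac12)\pi+u,\qquad\Theta(\gamma')-(k+\tfrac12)\pi+u',\qquad\Theta(\gamma'')-(k+\tfrac12)\pi+u''
\]
at the three points belonging to $y_k$. Together with Step 2 this shows, for every rigid point, that $G_m<0$ when $u_m$ is minimal and $G_m>0$ when $u_m$ is maximal.

\smallskip\noindent
{\em 4. The fixed point.} As in the Poincar\'e--Miranda theorem, consider the map that sends $(u_m)_{m\le n}$ to the point of the parameter box nearest to $(u_m-G_m)_{m\le n}$. By Brouwer's theorem it has a fixed point. There $G_m<0$ forces $u_m$ to be maximal, and $G_m>0$ forces it to be minimal. Hence $G_m=0$ at all rigid points.

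Suppose that $G_m<0$, with $m$ minimal. Then $\gamma_m$ is sharp, and its pole has real part $\gamma_m-d/3$, where $d=1/q_b$. On $[\gamma_m-d,\gamma_m]$ the phase of batch $b$ increases by at least $\pi-Cq_b^{-6}$. This follows from (\ref{ThetaBslope}) and (\ref{ideal}), because all $\psi_p$ increase and $\sum(\Psi_p-\psi_p)$ has slope $O(Q_b^2/D_b)$. The phase of the ramp increases by at least $c\omega_0d\gg q_b^{-6}$. The phases of all other parts are nondecreasing by Lemma \ref{mono}. Since $\gamma_{m-1}\le\gamma_m-d$, we get $G_{m-1}<G_m<0$, a contradiction.

In the same way $G_m>0$ implies $G_{m+1}>0$, which is impossible because $G_n=0$.
\end{proof}

\section{The inverse theorem}\label{s5}

\begin{theorem}\label{main}
Let $0<\gamma_1\le\gamma_2\le\dots$ have the counting function $N$. Suppose that
\begin{equation}\label{hyp}
N(y)=c_1y\log y+c_2y+O(\log y),\qquad\gamma_{n+1}-\gamma_n=O\Big(\frac1{\log\log\log\gamma_n}\Big)
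\end{equation}
for large $y$ and $n$, with $c_1>0$. Then there is a finite set $F$ such that $\prod_{n\notin F}(1-y^2/\gamma_n^2)$ is an Ising function.
\end{theorem}
\begin{proof}
Let $\delta$ and $\eta$ be small in terms of $K$. We split the sequence according to the residue of $n$ modulo a large integer, and dilate each part. Since $\I$ is closed under products and dilations, we may thus assume that for some constant $c_3$
\begin{equation}\label{normal}
\Big|N(y)-\int_0^y(\log x+c_3)\,dx\Big|\le\eta\log y\qquad(y\mbox{ large}).
\end{equation}
Finally we take $\nu_0$ large and write
\[
U=\log y,\qquad T_0=4^{\nu_0},\qquad U_0=\log T_0,\qquad T_1=\exp(U_0^4).
\]
We shall construct the systems $\nu\ge\nu_0$, and divide all terms $\gamma_n\ge T_1$, with some smaller ones, into admissible sets for them. The theorem then follows from Proposition \ref{engine} by taking the product over $\nu$.

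\smallskip\noindent
{\em 1. Blocks.} Cut $[2^j,2^{j+1})$ into {\em blocks} of length $H=2^{\lfloor10^{-7}\delta j\rfloor}$. Cut these into {\em sub-blocks} whose length is the power of two in $[j^3,2j^3)$. On $[2^j,2^{j+1})$ we call system $\nu$ {\em young} if $4^\nu\ge2^{\delta j}$, and {\em old} otherwise. Let $b=b(\nu,y)$ be the number of its batches with $a_b\le y$.

If $b\ge2$, then $\nu\le C\log U$, and the system is old. The numbers $q_b^{1/4}$ satisfy $\log q_{b+1}^{1/4}\ge q_b^{1/4}$. Hence, with $\log_4$ the fourth iterated logarithm,
\begin{equation}\label{tower}
K^b+\nu\le\log_4y\quad\mbox{if }b\ge5,\qquad\mbox{and}\qquad\sum_{\nu:\,b\ge2}K^b=o(U).
\end{equation}

We draw all auxiliary spins and ramps at the outset. We do the same for the resonators of the batches $b\ge2$, placing $\lfloor HK^{b-1}/\log a_b\rfloor$ independent uniform points $z_j$ in each block of $[a_b,a_b^2)$. Then $\ell_b\asymp K^{b-1}$. By (\ref{tower}) these batches have total intensity $o(1)$.

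The resonators of the first batches are drawn block by block, those in $[4^\nu,4^{\nu+1})$ going to system $\nu$. Their intensity is chosen in Step 4 and lies in $[1,7]$.

We require that all batches and ramps be typical. We also require (\ref{chernoff}) for the number of active resonances of each batch in each sub-block, with $s=\frac12$ and $T=j^2$, and for the count in Step 3, with $s=1/T=H^{-1/3}$. We stop the construction if a requirement fails. The failure probabilities have sum less than $1$ for large $\nu_0$, so we may assume that this never happens.

The active resonances of batch $b$ have expected density $O(K^{b-1})$ everywhere, and $\asymp K^{b-1}$ on $[t_{b-1},t_b)$. The same is then true of their number per unit length in each sub-block. On $[t_{b-1},t_b)$ we have $\omega\le CK^{b-2}$. As $K$ is large, each crossing there can be given two resonances of batch $b$ from its own sub-block. We call the remaining active resonances {\em spare}.

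\smallskip\noindent
{\em 2. Filling the slots.} Up to height $2y$, the phases $\Theta$ involve only resonators with $z_j\le U^C$. So the rigid slots are known well before we reach them. They have length at least $c\nu^5$ for young systems and at least $10K^{-b}$ for old ones. We shrink them to the lengths $10$ and $K^{-b}$, respectively. We do this so that each lies in a single block, at least its own length away from the ends.

For each spare resonance of an old system we reserve a further slot of length $K^{-b}$ in the same sub-block. Only $O(K^{b-1})$ slots per unit length are needed. So we can keep all slots of the system at distance at least $K^{-b}\ge1/U$ from each other and from the ends of the block.

In each block we now choose an unused term of the sequence in every slot, treating the systems in the order of increasing $\nu$. By (\ref{tower}), an interval of length $10$ meets $O(K\delta U)$ slots of old systems. It meets at most $U$ slots of young systems, since system $\nu$ has no slot below $c\,4^{0.9\nu}$. By (\ref{normal}), a young slot contains at least $9U$ terms, and an old slot with $b\le4$ at least $K^{-4}U/2$. So in both cases a free term exists.

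If $b\ge5$, the slot meets $O((\log_4y)^2)$ slots of earlier systems. By the second hypothesis in (\ref{hyp}) it contains at least a constant times $\log\log\log y/\log_4y$ terms, which again is enough.

The terms left in the block, at least $HU/2$ in number, are to become the sharp points of the young systems.

\smallskip\noindent
{\em 3. The demand in a block.} The {\em demand} in a block $\B$ is the number of its slots plus the number of spare resonances of young systems in it. Let $r$ be the total intensity of all resonators. Their odd multiples have the intensity
\[
\rho(y)=\sum_{k\ {\rm odd}}\frac1k\,r\Big(\frac yk\Big).
\]
We claim that
\begin{equation}\label{demand}
\mbox{demand in }\B=\int_\B\rho+\frac H\pi\,W(y)+O(HU^{-4}),
\end{equation}
where $W$ is constant on blocks, and both its supremum and its total variation are $O(U_0^{-9})$.

Only $O(U)$ systems have any demand. Up to $O(1)$, that of one system is the number of its active resonances in $\B$, plus the increment of $\Theta/\pi$, plus the number of its seed crossings. We go through the contributions.

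Root, starter, ramp and seeds of the systems with $4^{200\nu}>y$ give $O(H\sum\nu^{-10})=O(HU^{-9})$, and so do the seed crossings. For the other systems these parts increase $\Theta$ by $H$ times their total weight, up to $O(1)$, by (\ref{tail}) and (\ref{link}). We include this weight in $W$.

The auxiliary spins of a batch with $M^{20}>y$ have slope $O(q^{-10})$, and $q\ge U$. These slopes add up to $O(U^{-5})$. If $M^{20}\le y$, the auxiliary spins increase $\Theta$ by $H$ times their total weight, up to $O(Lq)$. This weight is $O(1/Q)$, and we include it in $W$.

Beyond $y_j^*$ we have $\varphi_j^r=(\lambda_j+q/M)y+O(q)$. So a retired resonator continues to count the odd multiples of $z_j$, up to $O(q)$. Its link is treated like an auxiliary spin. The errors $O(q)$ and $O(Lq)$ occur only in batches with $t\le2y$, for which $a\le U^C$. They are negligible against $HU^{-4}$.

It remains to count the odd multiples of all $z_j$ in $\B$. The $z_j$ themselves number exactly $\int_\B r$. A resonator with $z_j\ge H$ has at most one odd multiple in $\B$. One with $z_j<H$ has $\lambda_jH/\pi+O(1)$ of them. We apply (\ref{chernoff}) to the bounded parts. The count is then $\int_\B\rho+O(H^{2/3}U)$, plus $H/\pi$ times
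\[
\sum_{z_j<H}\lambda_j-\int_0^H\frac{\pi r(z)}{2z}\,dz.
\]
Since each $z_j$ is confined to its block, this expression has total variation $O(T_0^{-1/2})$. We include it in $W$, and (\ref{demand}) is proved.

\smallskip\noindent
{\em 4. Choice of the intensity.} Let $r_0(y)=2+BU_0^3/U^3$ for $y\ge T_0$, and $r_0=0$ below $T_0$. Let $\rho_0$ be the corresponding intensity of odd multiples. We have $\sum_{k\le x,\ k\ {\rm odd}}1/k=\frac12\log x+{\rm const}+O(1/x)$. Partial summation shows that for a suitable $B=4+o(1)$
\[
\rho_0(y)=U+c_3-\frac{BU_0^3}{4U^2}+O\Big(\frac{U_0^3}{U^3}\Big)\qquad(y\ge T_0).
\]

In a block of $[T_0,T_1)$ we place $\lfloor\int_\B r_0\rfloor$ resonators in all, with $r-r_0$ constant on the block. Then $|r-r_0|\le1/H$, and $|\rho-\rho_0|\le U_0^{-20}$. Here $U_0^3/U^2\ge U_0^{-5}$. So by (\ref{normal}) and (\ref{demand}) the demand is less than the number of terms in the block.

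In a block above $T_1$ we choose the number of new resonators so that the demand {\em equals} the number of terms. This is possible because each new resonator adds one to the demand. We choose $r$ so that $\rho$ is constant on the block. Then (\ref{normal}) and (\ref{demand}) give
\[
\rho-\rho_0=-W/\pi+O(U_0^3/U^2)\qquad(y\ge T_1).
\]
We must check that this prescription gives a legitimate intensity. By M\"obius inversion
\[
r(y)-r_0(y)=\sum_{k\ {\rm odd}}\frac{\mu(k)}k\,(\rho-\rho_0)\Big(\frac yk\Big).
\]
The elementary bound $|\sum_{k\le x}\mu(k)/k|\le1$ implies the bound $2$ for the sums over odd $k$. So by partial summation $W$ contributes $O(U_0^{-9})$. The other terms contribute
\[
O\Big(U_0^3\int_{U_0^4}^\infty\frac{du}{u^2}+U_0^4\cdot U_0^{-20}\Big)=O(1/U_0).
\]
Thus $r=r_0+o(1)$ uniformly. After subtracting the later batches, an intensity in $[1,7]$ remains for the first batch. We draw its new $z_j$ independently, with density proportional to this intensity.

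\smallskip\noindent
{\em 5. Separation.} Give each young system as many of the terms left in $\B$ as it has spare resonances there. This number is at most $CH$. Any remaining terms are discarded, which happens only below $T_1$.

Call two terms {\em close} if their distance is at most $2/U$. By (\ref{normal}), each term is close to at most $3\eta U$ terms. Suppose that a term $\gamma$ just given to system $\nu$ is close to another point of that system, in this block or in the previous one. At most $C\eta HU$ terms of $\B$ are close to a point of system $\nu$. At most $3\eta U$ young systems have a point close to $\gamma$, and they hold at most $C\eta HU$ terms of $\B$.

Among the at least $HU/2$ terms left after Step 2 there is therefore one, $\gamma'$, of neither kind. Exchanging the roles of $\gamma$ and $\gamma'$ lowers the number of close pairs within systems. After finitely many exchanges none is left.

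Each sharp point now lies in the same block as its resonance if the system is young, and in the same sub-block if it is old. In both cases their distance is less than $Q_b/2$. So every system has received an admissible set.
\end{proof}

\section{The Riemann $\Xi$ function}

The positive ordinates of the zeros of $\zeta$, repeated according to multiplicity, satisfy (\ref{hyp}) unconditionally. These are the theorems of Riemann--von Mangoldt and of Littlewood \cite[Theorems 9.4 and 9.12]{Ti}. So Theorem \ref{main} applies to them.

\begin{corollary}\label{rh}
The following statements are equivalent.
\begin{enumerate}
\item The Riemann hypothesis holds.
\item $\Xi=P\cdot Z$, where $Z$ is an Ising function and $P$ is a polynomial with real zeros.
\item For some compactly supported probability measure $\varpi$, the Fourier transform of $\Phi*\varpi$ is a constant multiple of an Ising function.
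\end{enumerate}
\end{corollary}
\begin{proof}
Under (1), Hadamard's factorization reads $\Xi(y)=\Xi(0)\prod_n(1-y^2/\gamma_n^2)$, and Theorem \ref{main} gives (2).

Assume (2). Then $P$ is a constant times finitely many factors $1-y^2/\gamma^2$. The probability density $\frac\gamma2\cos\gamma u$ on $|u|\le\pi/2\gamma$ has the Fourier transform $\cos(\pi y/2\gamma)/(1-y^2/\gamma^2)$. Let $\varpi$ be the convolution of these densities. Then $\Xi\,\hat\varpi$ is a multiple of $Z\prod\cos(\pi y/2\gamma)\in\I$, which is (3).

Under (3), the product of the entire functions $\Xi$ and $\hat\varpi$ has only real zeros. This gives (1).
\end{proof}

In particular, (2) and (3) hold outright if one accepts the proofs of RH reported in \cite{To}.

\begin{example}
The set $F$ cannot be omitted from Theorem \ref{main}. If $\prod(1-y^2/\gamma_n^2)$ is the characteristic function of a variable $X$, then $\mathbb EX^4\ge(\mathbb EX^2)^2$ gives $\sum\gamma_n^{-4}\le\frac23(\sum\gamma_n^{-2})^2$. Adding one very small term to the sequence destroys this inequality but preserves (\ref{hyp}). So whether $P$ can be taken constant in Corollary \ref{rh} depends on the positions of the low zeros of $\zeta$, which our proof does not use.
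\end{example}

\begin{remark}
The Lee--Yang theorem remains true if the factors $e^{-2J_{jk}}\in[0,1]$ are replaced by arbitrary numbers in $[-1,1]$, and it is quoted in this form in \cite{DIK}. Two spins of weight $\lambda$, joined with the factor $-\cos2\lambda\gamma$, give $1-y^2/\gamma^2$ in the limit $\lambda\to0$. So the inverse problem is trivial if arbitrarily many negative factors are allowed. Corollary \ref{rh} shows that, under RH, $\Xi/\Xi(0)$ itself is obtained with a fixed finite number of them.
\end{remark}

\begin{remark}
The hypotheses (\ref{hyp}) allow unbounded multiplicities, and they are unaffected by moving each term by $O(1/\log\gamma_n)$. Hence no inequality valid for all Ising ferromagnets can imply that the high zeros of $\zeta$ are simple, or that they repel each other.
\end{remark}

\end{document}
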